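\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.2cm,right=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\LF}{\operatorname{LF}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HS}{\mathrm{HS}}

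\title{Analyticity of distance correlations in Liouville Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the joint law of the distances between the marked points of a Liouville field on the sphere is a real analytic function of the points, for every $\gamma\in(0,2)$. In particular this holds, in total variation, for the distance ratios of the Liouville Quantum Gravity metric on the plane. We also prove that the correlation functions of Liouville Conformal Field Theory remain smooth when an arbitrary bounded measurable function of the distances is inserted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Liouville Quantum Gravity (LQG) is the geometry of the formal metric tensor $e^{\gamma\phi(x)}|dx|^2$ on the Riemann sphere $\widehat\C$, where $\gamma\in(0,2)$ and $\phi$ is a random field. Its observables are computed from the path integral
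\begin{equation}\label{path}
\Big\langle F\prod_i V_{\alpha_i}(z_i)\Big\rangle_\mu=\int F(\phi)\prod_i e^{\alpha_i\phi(z_i)}\exp\Big(-\int\big(\tfrac1{4\pi}|\nabla\phi|^2+\mu e^{\gamma\phi}\big)\,d^2x\Big)D\phi .
\end{equation}
Here $\mu\ge0$ is the cosmological constant, the $z_i$ are marked points with weights $\alpha_i$, and the field carries the background charge $Q=\frac2\gamma+\frac\gamma2$ at infinity. David--Kupiainen--Rhodes--Vargas \cite{DKRV} made sense of \eqref{path} using the Gaussian Free Field (GFF) and the area measure $M_\phi=e^{\gamma\phi}d^2x$.

For $F=1$ the dependence of \eqref{path} on the marked points is well understood. It was shown to be $C^2$ by Kupiainen--Rhodes--Vargas \cite{KRV} and $C^\infty$ by Oikarinen \cite{Oik}. This regularity is an input for the Ward identities \cite{KRV,KO} and for the differential equations behind the DOZZ formula \cite{DOZZ}. The correlation functions were then computed by the conformal bootstrap \cite{GKRV}.

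The field also determines a distance function $D_\phi$, the LQG metric. It was constructed for $\gamma=\sqrt{8/3}$ by Miller--Sheffield, who identified the resulting surface with the Brownian sphere (see \cite{MS2}), and for all $\gamma\in(0,2)$ by Ding--Dub\'edat--Dunlap--Falconet \cite{DDDF} and Gwynne--Miller \cite{GM1,GM2}. Much less is known about \eqref{path} when $F$ involves the distances $D_\phi(z_i,z_j)$. Moment bounds and the optimal H\"older exponents are given in \cite{DFGPS}. For the Brownian sphere the law of the distances between three points is explicit \cite{BG}, but three points on the sphere have no conformal moduli. Recently Cai \cite{Cai} proved that, for \emph{fixed} points, the distance ratios along a forest have a joint density.

In this article we study what happens when the points move. To our knowledge not even first order differentiability was known, except when conformal covariance determines the answer. The proofs for $F=1$ use Gaussian integration by parts, and rely on the fact that every derivative of the area with respect to the field is again a vertex operator. A distance is an infimum over paths and has no such structure.

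\subsection{Main result}

Let $N\ge2$, and let $U_N$ be the set of $\bz=(z_1,\dots,z_N)\in\C^N$ with distinct entries. We also mark $z_\infty=\infty$, with a weight $\alpha_\infty$ which may be zero. We assume
\begin{equation}\label{bounds}
\alpha_1,\dots,\alpha_N<Q,\qquad \alpha_\infty\ne Q,\qquad s:=\sum_{i=1}^N\alpha_i+\alpha_\infty-2Q>-2\big(Q-\max(\alpha_1,\alpha_2)\big).
\end{equation}
Let $\LF_\bz$ be the Liouville field, that is, the infinite measure given by \eqref{path} with $\mu=0$ (see Section \ref{background}). Let $\bD$ be the array of $D_\phi$-distances between the marked points, where $z_\infty$ is included only if $\alpha_\infty<Q$. Let $\Lambda=\bD/D_\phi(z_1,z_2)$ be the array of ratios. Put $\xi=\gamma/d_\gamma$, where $d_\gamma$ is the dimension of the LQG metric. By scaling, the law of $\bD$ has the form
\begin{equation}\label{nu}
\LF_\bz[F(\bD)]=\frac1\xi\int\!\!\int_0^\infty F(t\Lambda)\,t^{s/\xi-1}\,dt\,\nu_\bz(d\Lambda)
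\end{equation}
for a finite measure $\nu_\bz$.

\begin{theorem}\label{main}
Let $\gamma\in(0,2)$ and assume \eqref{bounds}. Then $\bz\mapsto\nu_\bz$ is a real analytic map from $U_N$ to the Banach space of finite signed measures with the total variation norm.
\end{theorem}

For a positive cosmological constant we obtain smoothness. The case $F=1$ of the next theorem is the result of \cite{Oik}.

\begin{theorem}\label{smooth}
Let $\gamma\in(0,2)$ and $\mu>0$. Assume the Seiberg bounds $s>0$ and $\alpha_1,\dots,\alpha_N,\alpha_\infty<Q$. Then for every bounded measurable $F$ the function
\[
\bz\mapsto\LF_\bz\big[F(\bD)\,e^{-\mu M_\phi(\C)}\big]
\]
is $C^\infty$ on $U_N$.
\end{theorem}

We single out two cases of Theorem \ref{main}.

\begin{corollary}\label{cor}
Let $\gamma\in(0,2)$.
\begin{enumerate}
\item Let $h$ be the whole-plane GFF. The probability of any Borel condition on the ratios of the distances $D_h(z_i,z_j)$ is real analytic on $U_N$. An example is the Voronoi probability $\PP[D_h(z_1,z_2)<D_h(z_1,z_3)]$.
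\item Take a $\gamma$-quantum sphere under its infinite measure, mark $N+1\ge4$ points according to the area measure, and embed it with three of the points at $0,1,\infty$. Let $\mathbf w\in\C^{N-2}$ be the positions of the others. Then the joint law of $(\mathbf w,\bD)$ is $p(\mathbf w,\bD)\,d\mathbf w\,\varpi(d\bD)$, where $\varpi$ is $\sigma$-finite and each $p(\cdot,\bD)$ is real analytic and almost everywhere positive on the space of configurations of distinct points.
\end{enumerate}
\end{corollary}

For $\gamma=\sqrt{8/3}$ the second statement concerns the Brownian sphere. It shows that the mutual distances of finitely many uniform points do not exclude any set of conformal cross-ratios of positive Lebesgue measure.

\begin{remark}
Lemma \ref{local} below preserves the geodesics between marked points as well as their lengths. One may therefore append to $\Lambda$ the information of which of these geodesics meet, with no change in the proof. For example, the probability that the $D_h$-geodesics from $z_1$ to $z_2$ and from $z_3$ to $z_4$ intersect is real analytic on $U_4$.
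\end{remark}

\subsection{Perspectives}

In \cite{KO} the stress-energy tensor is defined by varying the background metric, and smoothness in the marked points is the main regularity input. Theorem \ref{smooth} supplies this input in the presence of distance observables. It would be interesting to know what the resulting Virasoro symmetry says about the behaviour of $\nu_\bz$ when two points merge.

We do not prove that the functions in Theorem \ref{smooth} are analytic. Our argument exploits regions in which the observable does not depend on the field, and the area has no such regions. We also do not treat other topologies.

\section{Mathematical background}\label{background}

\subsection{The Liouville field}

Write $|x|_+=\max(|x|,1)$ and let $\sigma$ be the uniform probability measure on the unit circle. The whole-plane GFF $h$ is the centred Gaussian field with covariance
\[
G(x,y)=-\ln|x-y|+\ln|x|_++\ln|y|_+ .
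\]
Its Cameron--Martin space $H$ consists of the functions with $\|u\|_H^2=\frac1{2\pi}\int|\nabla u|^2<\infty$ and $\int u\,d\sigma=0$. If all $|z_i|<1$, set
\[
\phi_\bz=h+m_\bz,\qquad m_\bz(x)=-\sum_{i=1}^N\alpha_i\ln|x-z_i|+s\ln|x|_+,\qquad Z(\bz)=\prod_{i<j\le N}|z_i-z_j|^{-\alpha_i\alpha_j},
\]
and
\[
\LF_\bz[F]=Z(\bz)\int_\R e^{sc}\,\E[F(\phi_\bz+c)]\,dc .
\]
For general $\bz$ the measure is determined by dilation covariance \cite{DKRV,AHS}. For observables built from distances and areas, replacing $\bz$ by $\lambda\bz$ multiplies $\LF_\bz[F]$ by a fixed power of $\lambda>0$. It is therefore enough to prove the theorems when all $|z_i|<1/4$, which we assume from now on.

The area measure is $M_\phi=\lim_{\eta\to0}\eta^{\gamma^2/2}e^{\gamma\phi_\eta}d^2x$, where $\phi_\eta$ is the circle average. It is invariant under the coordinate change in (M3) below. The $M_{\phi_\bz}$-mass of a fixed disc has negative moments of all orders, locally uniformly in $\bz$, and the total mass is finite if all weights are below $Q$ \cite{DKRV}.

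\subsection{The LQG metric}

The metric $D_\phi$ is a length metric with the following almost sure properties \cite{GM1,GM2}, valid whenever $\phi$ is a GFF plus a continuous function on an open set.
\begin{itemize}
\item[(M1)] The lengths of the paths in a deterministic open set $V$ are determined by $\phi|_V$.
\item[(M2)] Adding a continuous function $u$ to $\phi$ multiplies the length element by $e^{\xi u}$.
\item[(M3)] If $f$ is a deterministic conformal map, the length of a path $P$ for the field $\phi\circ f+Q\ln|f'|$ equals the length of $f(P)$ for $\phi$.
\end{itemize}
We also use \cite[Theorems 1.8--1.10]{DFGPS}.
\begin{itemize}
\item[(M4)] Inside a connected open set, the internal $D_h$-distance between two disjoint nontrivial continua has moments of all real orders. The internal diameter of a nontrivial continuum has moments of all orders below $4d_\gamma/\gamma^2$. For $\alpha<Q$, the distance from $0$ to the unit circle for $h-\alpha\ln|\cdot|$ has moments of all orders below $2(Q-\alpha)/\xi$.
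\end{itemize}
The length of a path is the sum of the lengths of its excursions away from any given finite set. Hence (M1) and (M3) also apply to paths through the marked points.

Let $\Sigma=\widehat\C$ if $\alpha_\infty<Q$ and $\Sigma=\C$ otherwise. Write $\bD_\bz$ and $\Lambda_\bz$ for the arrays of $\phi_\bz$, and put $T_\bz=D_{\phi_\bz}(z_1,z_2)^{-s/\xi}$. By (M2), formula \eqref{nu} holds with
\begin{equation}\label{nu2}
\nu_\bz(\cdot)=Z(\bz)\,\E\big[T_\bz\mathbf 1\{\Lambda_\bz\in\cdot\}\big].
\end{equation}

\begin{lemma}\label{moment}
Almost surely $D_{\phi_\bz}$ is a proper geodesic metric on $\Sigma$ inducing the usual topology. There is $q>1$ such that $\|T_\bz\|_q$ is locally bounded in $\bz$.
\end{lemma}

\begin{proof}
By (M2)--(M4) and Borel--Cantelli, the diameter of the $k$th dyadic annulus around a marked point of weight $\alpha$, and the distance across it, are both $2^{-k\xi(Q-\alpha)+o(k)}$. This includes the point $\infty$. The first claim follows, using the Hopf--Rinow theorem.

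The distance $D_{\phi_\bz}(z_1,z_2)$ is at least the distance across a fixed small annulus around $z_1$, so it has all negative moments. For an upper bound, join $z_1$ and $z_2$ to small circles around them. Connect these two paths by finitely many crossings of fixed rectangles that avoid the marked points, four of which form a circuit around each endpoint. By (M2), (M4) and H\"older's inequality, all moments of order below $2(Q-\max(\alpha_1,\alpha_2))/\xi$ are locally bounded. Now use \eqref{bounds}.
\end{proof}

\subsection{Quasiconformal maps}

We recall some facts from \cite{AB} and \cite[Chapter 5]{AIM}. Let $\mathcal Cg(x)=\frac1\pi\int\frac{g(y)}{x-y}d^2y$. The Beurling transform $\mathcal S=\partial\mathcal C$ is an isometry of $L^2$, and it is bounded on $L^4$ and on H\"older functions with support in a fixed disc. Let $\beta$ be supported in $B(0,3/4)$, with $\|\beta\|_\infty$ below a small absolute constant. Then
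\begin{equation}\label{neumann}
f^\beta=\id+\mathcal C(1-\beta\mathcal S)^{-1}\beta
\end{equation}
is the homeomorphism of $\C$ with $\bar\partial f=\beta\,\partial f$ and $f(x)=x+O(1/x)$. It is conformal off the support of $\beta$, depends holomorphically on $\beta$, and satisfies
\begin{equation}\label{qc}
\|f^\beta-\id\|_\infty+\|\nabla(f^\beta-\id)\|_2+\|\nabla(f^\beta-\id)\|_4\le C\|\beta\|_\infty .
\end{equation}
If $\beta$ ranges over a finite dimensional space of smooth functions, then $f^\beta$ is a diffeomorphism and $f^\beta(x)$ is jointly smooth in $(\beta,x)$.

\section{Porosity estimate for the metric net}

In this section we find a closed set which determines all distances between marked points, and show that it has many holes. It is a version of the metric net studied in \cite{MS1,GPS}.

Let $D$ be a proper geodesic metric on $\Sigma$ inducing the usual topology, and let $z\neq w$. Put
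\[
d(x)=D(z,x),\qquad u(x)=\sup_{P:x\to w}\ \min_P d,\qquad \cN_D(z,w)=\{x:u(x)=d(x)\},
\]
where the supremum is over paths.

\begin{lemma}\label{local}
The set $\cN_D(z,w)$ is compact and contains every geodesic from $z$ to $w$. Moreover:
\begin{enumerate}
\item Let $D'$ be another such metric, and suppose that $D$ and $D'$ give the same length to all paths in an open set $\Omega\supset\cN_D(z,w)$. Then $\cN_{D'}(z,w)=\cN_D(z,w)$ and $D'(z,w)=D(z,w)$, and the geodesics from $z$ to $w$ are the same.
\item If a loop $\ell$ separates $x$ from both $z$ and $w$, and its length is less than $D(x,\ell)$, then $x\notin\cN_D(z,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cN=\cN_D(z,w)$. We have $0\le u\le\min(d,d(w))$ and $z,w\in\cN$. Concatenation gives
\[
u(y)\ge\min\big(u(x),\min_Pd\big)\quad\text{for every path $P$ from $y$ to $x$.}
\]
This has three consequences. Taking a geodesic for $P$ shows that $u$ is $1$-Lipschitz, so $\cN$ is compact. Taking $P$ in a small ball shows that $u$ is locally constant off $\cN$. Taking a final segment of a geodesic from $z$ to $x\in\cN$ shows that this geodesic stays in $\cN$.

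(1) Every path splits into finitely many pieces, each lying in $\Omega$ or in $\Sigma\setminus\cN$. Hence $u$ is also $1$-Lipschitz for $D'$, and $d'\ge u$. On $\cN$ we have $d'\le d=u$, since the $D$-geodesics from $z$ stay in $\Omega$. Thus $d'=d=u$ on $\cN$.

Let $x\notin\cN$. If a path from $x$ first meets $\cN$ at $y$, then $u(x)=u(y)=d'(y)$. For a $D'$-geodesic from $x$ to $z$ this gives $d'(x)>u(x)$. For arbitrary paths from $x$ to $w$ it gives $u'(x)\le u(x)$. Therefore $\cN_{D'}(z,w)\subset\cN\subset\Omega$. Exchanging $D$ and $D'$ proves the claim.

(2) We have $u(x)\le\max_\ell d<\min_\ell d+D(x,\ell)\le d(x)$.
\end{proof}

The \emph{net} of a metric is the union of the sets $\cN_D(z_i,z_j)$ over ordered pairs of distinct marked points in $\Sigma$. We denote the net of $D_{\phi_\bz}$ by $\cN_\bz$. Fix the square $S=[0.4,0.6]\times[-0.1,0.1]$, which contains no marked point. For a small scale $r>0$ and a compact set $\cN$, define
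\[
v_L(\cN)=\big|\{x\in S:\dist(x,\cN)>Lr\}\big| .
\]
Here $\dist$ is Euclidean distance and $|\cdot|$ is Lebesgue measure.

\begin{proposition}\label{porous}
There are $\delta,c>0$ such that for all small $r$ and all $\bz$ with $|z_i|<1/4$,
\[
\PP\big[v_{32}(\cN_\bz)<3\delta\big]\le2e^{-c/r^2}.
\]
\end{proposition}

\begin{proof}
We compare distances around and across annuli, as is customary for the LQG metric (see e.g.\ \cite{MQ}). Let $\varrho=40r$ and choose $n_0\asymp r^{-2}$ disjoint discs $B(o_j,6\varrho)\subset S$. Let $E_j$ be the event that some loop around $\{3\varrho<|x-o_j|<4\varrho\}$ is shorter than the distance across $\{\varrho<|x-o_j|<2\varrho\}$. On $E_j$ the net misses $B(o_j,\varrho)$ by Lemma \ref{local}(2), so this disc contributes at least $\pi r^2$ to $v_{32}$.

Condition on $h$ outside the discs. In the $j$th disc $h=h_j+\mathfrak h_j$, where $\mathfrak h_j$ is harmonic and the $h_j$ are independent zero boundary GFFs. By (M1) the $E_j$ are conditionally independent. Suppose that $\mathfrak h_j+m_\bz$ oscillates by at most $L$ on $B(o_j,4\varrho)$. By (M2), $E_j$ then occurs whenever the ratio of the two lengths for $h_j$ is below $e^{-\xi L}$. The probability of this does not depend on $j$ or $r$, by (M3). It is positive by (M2) and the Cameron--Martin theorem: add a large multiple of a bump function equal to $1$ on the inner annulus and to $0$ on the outer one.

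It remains to control the oscillations. Put $\mathcal E=\sum_j\int_{B(o_j,5\varrho)}|\nabla\mathfrak h_j|^2$. By scale invariance $\E\mathcal E=Cn_0$. Harmonic replacement in disjoint discs decreases the Dirichlet energy, so $\sqrt{\mathcal E}$ is $\sqrt{2\pi}$-Lipschitz along $H$. Gaussian concentration gives $\PP[\mathcal E>C'n_0]\le e^{-n_0}$. The sum of the squared oscillations of the $\mathfrak h_j$ on $B(o_j,4\varrho)$ is at most $C\mathcal E$, and $\nabla m_\bz$ is bounded on $S$. So if $\mathcal E\le C'n_0$, at least half of the discs have oscillation below a fixed $L$. A binomial tail bound finishes the proof.
\end{proof}

The constant $\delta$ is fixed from now on. We will also use that porosity is stable under the maps \eqref{neumann}, uniformly in $r$. The proof is in Appendix \ref{app_stable}.

\begin{lemma}\label{stable}
Let $f=f^\beta$ with $\beta$ smooth, let $L\in\{31,32\}$ and let $\cN$ be compact. Then
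\[
v_{L-1}(f(\cN))\ge v_L(\cN)-C\|\beta\|_\infty,\qquad v_{L-1}(\cN)\ge v_L(f(\cN))-C\|\beta\|_\infty .
\]
\end{lemma}

\section{Sketch of the proof}

We want to compare the configuration $\bz^0+\zeta$ with a fixed configuration $\bz^0$. We move the points by a quasiconformal map whose Beltrami coefficient is supported in holes of the net of size $r$. These holes have total area of order one, so the points can be moved by a distance $\eps$ which does not depend on $r$. The map is conformal near the net and hence preserves the distances. Its only effect is to change the law of the field outside the holes by a Gaussian density, which extends holomorphically in $(\zeta,\bar\zeta)$. Deformations supported away from a random set go back to Schiffer's interior variation, and were used for SLE in \cite{Dub,BJ}. Hunziker \cite{Hun} moved Coulomb singularities by a complexified change of variables to prove analyticity for molecules.

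The difficulty is that the choice of holes depends on the net, and the net is moved by the deformation. We encode the choice in a parameter $a\in\R^n$ with $n\asymp r^{-2}$. We then integrate over all $a$ which are consistent with the net pulled back by the corresponding map. If these are counted with a signed Jacobian, the total weight is a Brouwer degree and equals one. This is the Faddeev--Popov trick \cite{FP} in the signed form of Hirschfeld \cite{Hir}; see \cite{Get} for degree formulas on Wiener space.

We show that the density, the Jacobian and the integral over $a$ together cost at most $e^{\eta/r^2}$, where $\eta$ is as small as we like if $\eps$ is small. The construction fails only when there are too few holes, which has probability $O(e^{-c/r^2})$. Thus $\nu_\bz$ is approximated exponentially well by holomorphic functions of at most exponential size, and this implies analyticity.

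For Theorem \ref{smooth} we must also differentiate the area inside the holes. As in \cite{KRV,Oik}, repeated Gaussian integration by parts produces additional $\gamma$-insertions, whose integrals are absorbed by the factor $e^{-\mu M_\phi(\C)}$. We arrange that it never acts on the distances.

\section{Proof of analyticity}\label{proof}

Fix $\bz^0\in U_N$ with $|z^0_i|<1/4$. We write $\phi,\cN,T,\Lambda$ for the objects attached to $\bz^0$. Constants $c,C$ may depend on $\gamma$, on the weights and, locally uniformly, on $\bz^0$. They never depend on $r$ or on the parameters $a,\eps,p$ introduced below. We always take $r$ small.

If $g$ is holomorphic in $\zeta\in\C^N$, we put
\[
g^\sharp(\zeta,\tz)=\tfrac12g(\zeta)+\tfrac12\overline{g(\overline{\tz})}.
\]
This is holomorphic in $(\zeta,\tz)$ and equals $\re g(\zeta)$ when $\tz=\bar\zeta$. Let $\Delta_\eps=\{(\zeta,\tz):|\zeta|,|\tz|<\eps\}$.

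\subsection{Deformations}

Let $x_1,\dots,x_n$ be the points of $10r\Z^2\cap S$, so that $n\le r^{-2}$. Fix a nonzero smooth function $0\le b\le1$ supported in $B(0,1)$. Fix a smooth $0\le\theta\le1$ on $\R$ which vanishes on $(-\infty,6]$ and equals $1$ on $[7,\infty)$. For $a\in\R^n$ and $t\in\C^N$ define
\[
w_a(x)=\sum_{k=1}^n\theta(a_k)\,b\Big(\frac{x-x_k}r\Big),\qquad \beta_{a,t}(x)=w_a(x)\sum_{j=1}^N\frac{t_j}{\bar x-\bar z_j^0}.
\]
Call $k$ \emph{open} if $a_k\ge6$. For $j=1,\dots,4$ let $\Omega_j$ be the complement in $\widehat\C$ of the discs $\overline B(x_k,jr)$ with $k$ open. For a compact set $\cN'$ define $A(\cN')\in[0,8]^n$ by
\[
A_k(\cN')=\min\big(8,\dist(x_k,\cN')/r\big).
\]
Let $\rho=2^{-n}\mathbf 1_{[-1,1]^n}$. We say that $a$ is \emph{consistent} with $\cN'$ if $\rho(a-A(\cN'))\ne0$. In that case
\begin{equation}\label{consistent}
\cN'\subset\Omega_4\qquad\text{and}\qquad\int w_a\ge c_0\,v_{30}(\cN'),\quad c_0=\frac1{225\pi}\int b .
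\end{equation}
The first statement holds because $A_k\ge5$ for open $k$. For the second, every point counted by $v_{30}$ is within $15r$ of some $x_k$, and for this $k$ we have $A_k=8$ and $\theta(a_k)=1$. Put
\[
\fA=\Big\{a\in\R^n:\int w_a\ge c_0\delta\Big\}.
\]

\begin{lemma}\label{deform}
There are $\eps_0>0$ and vectors $t_a(\zeta)\in\C^N$, defined for $a\in\R^n$ and $|\zeta|<\eps_0$, smooth in $(a,\zeta)$ and holomorphic in $\zeta$, such that $|t_a(\zeta)|\le C|\zeta|$. For $a\in\fA$ the maps $f_{a,\zeta}=f^{\beta_{a,t_a(\zeta)}}$ satisfy
\[
f_{a,\zeta}(z_i^0)=z_i^0+\zeta_i\quad(1\le i\le N),\qquad\text{and}\qquad|\partial_{a_l}t_a(\zeta)|\le C\quad(1\le l\le n).
\]
The number $\eps_0$ does not depend on $r$.
\end{lemma}

\begin{proof}
The map $\Psi_a(t)=(f^{\beta_{a,t}}(z_i^0)-z_i^0)_i$ is holomorphic and bounded on a fixed ball, and $\Psi_a(0)=0$. By \eqref{neumann},
\[
-\langle D\Psi_a(0)t,t\rangle=\frac1\pi\int w_a(x)\Big|\sum_j\frac{t_j}{\bar x-\bar z_j^0}\Big|^2d^2x .
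\]
The area of the subset of the unit disc where the sum has modulus below $\eta$ tends to zero with $\eta$. By compactness this is uniform over $|t|=1$. Hence $\|D\Psi_a(0)^{-1}\|\le C$ whenever $\int w_a>c_0\delta/4$, and for such $a$ the inverse $\Psi_a^{-1}$ exists on a fixed ball and has bounded derivative. Set $t_a=\kappa(\int w_a)\Psi_a^{-1}$, where the smooth cutoff $\kappa$ vanishes below $c_0\delta/3$ and equals $1$ above $c_0\delta/2$. Cauchy's estimate in $\beta\in L^\infty$ bounds $\partial_{a_l}\Psi_a$, and implicit differentiation gives the last claim.
\end{proof}

\subsection{Change of measure}

Fix $a\in\fA$ and write $f=f_{a,\zeta}$ and $\bz=\bz^0+\zeta$. For $x,y\in\Omega_1$ let
\[
k(x,y)=\log\frac{f(x)-f(y)}{x-y},\qquad k_0(x)=Qk(x,x)-\sum_{i=1}^N\alpha_ik(x,z_i^0),
\]
with the branch that vanishes at $\zeta=0$. These functions are holomorphic in all variables, $k(x,x)=\log f'(x)$, and $k(x,\infty)=0$. Put
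\[
Y=(\phi_\bz,f_*\sigma),\qquad \psi=\big(\phi_\bz\circ f+Q\ln|f'|-Y\big)\big|_{\Omega_4}.
\]

\begin{lemma}\label{girsanov}
The measure $\widetilde\PP=e^{-sY}\PP$ is a probability measure. Under it $\psi$ is Gaussian with mean $m_{\bz^0}+\re k_0$ and covariance $G-\re k$.
\end{lemma}

\begin{proof}
For any $x\in\C$ the function $y\mapsto(f(x)-f(y))/(x-y)$ is holomorphic and zero-free on $|y|>3/4$, and tends to $1$ at infinity. Therefore
\begin{equation}\label{potential}
\int\ln|f(x)-f(y)|\,\sigma(dy)=\ln|x|_+\qquad(x\in\C).
\end{equation}
With $\ell=\int\ln|f|_+\,d\sigma$ this gives
\[
\E Y=s\ell,\qquad \operatorname{Var}Y=2\ell,\qquad \operatorname{Cov}\big(\phi_\bz(f(x)),Y\big)=\ln|f(x)|_+-\ln|x|_++\ell .
\]
Thus $\E e^{-sY}=1$. By Girsanov's theorem, under $\widetilde\PP$ the field $\phi_\bz\circ f-Y$ has mean
\[
-\sum_i\alpha_i\ln|f(x)-f(z_i^0)|+s\ln|x|_+
\]
and covariance $-\ln|f(x)-f(y)|+\ln|x|_++\ln|y|_+$.
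\end{proof}

\begin{proposition}\label{density}
Let $p\ge2$ and $p\eps\le c$. There is a holomorphic map $R_a:\Delta_\eps\to L^p(\PP)$ with
\[
\|R_a(\zeta,\tz)\|_p\le\exp(Cp^2\eps^2/r^2),
\]
such that $\psi$ under $\widetilde\PP$ has the law of $\phi|_{\Omega_4}$ under $R_a(\zeta,\bar\zeta)\PP$.
\end{proposition}

\begin{proof}
Let $|\zeta|<\eps$. Consider the operator on $L^2(\Omega_1)$ with kernel
\[
\partial_x\partial_yk(x,y)=\frac{f'(x)f'(y)}{(f(x)-f(y))^2}-\frac1{(x-y)^2}.
\]
After a unitary change of variables, each term is a compression of $-\pi\mathcal S$. So the operator has norm at most $2\pi$; this is a form of the Grunsky inequality, see \cite{BS}. It vanishes at $\zeta=0$, so by the Schwarz lemma its norm is at most $C\eps$. For $x\in\Omega_2$, the mean value property on $B(x,r)$ then gives
\[
\|\partial_x\partial_yk(x,\cdot)\|_{L^2(\Omega_1)}\le C\eps/r .
\]
For $x\in\Omega_2$ with $|x|\ge1/3$, Koebe's estimates on $B(x,r)$ give $|f''(x)/f'(x)|\le4/r$ and $|f(x)-f(z_i^0)|\ge r|f'(x)|/4$. Hence $|k_0'|\le C/r$ there, and by the maximum principle also for $|x|<1/3$. The Schwarz lemma improves this to $C\eps/r$.

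If $g$ is holomorphic on $|x|>3/4$ and $g=O(|x|^{-2})$, its Laurent series shows that $\int_{|x|>1}|g|^2\le C\int_{3/4<|x|<1}|g|^2$. Consequently
\[
\iint_{\Omega_2\times\Omega_2}|\partial_x\partial_yk|^2+\int_{\Omega_2}|k_0'|^2\le C\eps^2/r^2 .
\]

We now extend these functions into the holes. Let $u$ be holomorphic on $\Omega_2$ with $u(\infty)=0$. Put $\mathsf Eu=u$ on $\Omega_3$, and for open $l$ put
\[
\mathsf Eu=u_l+\chi\Big(\frac{x-x_l}r\Big)(u-u_l)\quad\text{on }\overline B(x_l,3r).
\]
Here $u_l$ is the average of $u$ over $2r<|x-x_l|<3r$, and the smooth function $\chi$ vanishes near $\overline B(0,2)$ and equals $1$ near the complement of $B(0,3)$. We have $\int\mathsf Eu\,d\sigma=0$, and Poincar\'e's inequality gives $\|\mathsf Eu\|_H\le C\|u'\|_{L^2(\Omega_2)}$. Therefore $m=\mathsf Ek_0\in H_\C$ and $K=(\mathsf E\otimes\mathsf E)k\in H_\C\otimes H_\C$ are holomorphic in $\zeta$, with
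\[
\|K\|_{\mathrm{op}}\le C\eps,\qquad \|K\|_{\HS}+\|m\|_H\le C\eps/r .
\]
Take $R_a=R(m^\sharp,-K^\sharp)$ from Lemma \ref{fock}, and use Lemma \ref{girsanov}.
\end{proof}

We next transfer the metric observables. Take two copies of $\phi$ which agree on $\Omega_4$ and are conditionally independent given this restriction. By (M1) and Lemma \ref{local}(1), if one of the two nets lies in $\Omega_4$, then the nets and the distance arrays agree. Hence the event $\{\cN\subset\Omega_4\}$, and on it the pair $(\cN,\bD_{\bz^0})$, is a measurable function of $\phi|_{\Omega_4}$.

The metric $D_{\phi_\bz-Y}(f(\cdot),f(\cdot))$, with marked points $\bz^0$, has net $f^{-1}(\cN_\bz)$ and distance array $e^{-\xi Y}\bD_\bz$. Couple $\widetilde\PP$ and $R_a\PP$ so that $\psi=\phi|_{\Omega_4}$. By (M3) and Lemma \ref{local}(1), the same measurable function, applied to $\psi$, gives the event $\{f^{-1}(\cN_\bz)\subset\Omega_4\}$ and on it the pair $(f^{-1}(\cN_\bz),e^{-\xi Y}\bD_\bz)$. Since $T_\bz=e^{-sY}D_{\phi_\bz-Y}(z_1,z_2)^{-s/\xi}$, we obtain
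\begin{equation}\label{transfer}
\E\big[T_\bz\,\Phi(f^{-1}(\cN_\bz),\Lambda_\bz)\big]=\E\big[R_a(\zeta,\bar\zeta)\,T\,\Phi(\cN,\Lambda)\big]
\end{equation}
for every bounded measurable $\Phi$ which vanishes unless its first argument lies in $\Omega_4$.

\subsection{The Jacobian}

Let $a\in\fA$ be consistent with a compact set $\cN'$. For each $k$ with $0<A_k(\cN')<8$, let $y_k$ be the lexicographically first point of $\cN'$ nearest to $x_k$, and let $e_k=(y_k-x_k)/|y_k-x_k|$. Define an $n\times n$ matrix by
\[
V_{kl}(\zeta)=\frac{\bar e_k\,\partial_{a_l}f_{a,\zeta}(y_k)}{r\,f_{a,\zeta}'(y_k)}
\]
for these $k$, with all other rows zero. Set
\[
J_a(\zeta,\tz;\cN')=\det(1+V^\sharp),\qquad \Pi_a(\zeta,\tz;\cN')=\rho(a-A(\cN'))\,J_a(\zeta,\tz;\cN').
\]
We put $\Pi_a=0$ if $a$ is not consistent with $\cN'$.

\begin{proposition}\label{degree}
If $|\zeta|\le c$ and the compact set $\cN''$ satisfies $v_{31}(\cN'')\ge2\delta$, then
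\[
\int_\fA\Pi_a\big(\zeta,\bar\zeta;f_{a,\zeta}^{-1}(\cN'')\big)\,da=1 .
\]
\end{proposition}

\begin{proof}
The map $\Xi(a)=a-A(f_{a,\zeta}^{-1}(\cN''))$ is locally Lipschitz on $\R^n$ and stays at bounded distance from the identity. Its degree is therefore one, and the degree formula for Lipschitz maps \cite[Chapter 5]{FG} gives
\[
\int_{\R^n}\rho(\Xi(a))\det D\Xi(a)\,da=\int\rho=1 .
\]
By Lemma \ref{stable} we have $v_{30}(f_{a,\zeta}^{-1}(\cN''))\ge\delta$ for every $a$. By \eqref{consistent} the integrand vanishes off $\fA$.

Let $a$ be a point of differentiability with $\rho(\Xi(a))\ne0$. If $A_k\in\{0,8\}$, then $A_k$ has an extremum at $a$ and its gradient vanishes. Otherwise $A_k$ is touched from above at $a$ by the smooth function
\[
a'\mapsto\big|f_{a',\zeta}^{-1}(f_{a,\zeta}(y_k))-x_k\big|/r,
\]
so the two gradients agree. Since $f_{a,\zeta}$ is conformal at $y_k$, the $l$th derivative is $-\re V_{kl}$. Thus $\det D\Xi=J_a$.
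\end{proof}

\begin{proposition}\label{jacobian}
For $\eps\le c$ the function $J_a$ is holomorphic on $\Delta_\eps$, and
\[
|J_a|\le Cr^{-C}\exp(C\sqrt\eps/r^2)
\]
uniformly over $a\in\fA$ and all $\cN'$ with which $a$ is consistent.
\end{proposition}

\begin{proof}
Holomorphy is clear. Let $|\zeta|<\eps$, $t=t_a(\zeta)$ and $f=f_{a,\zeta}$. We estimate the singular values $\mathsf s_j$ of $V$, using standard inequalities from \cite[Chapters 1--2]{Sim}. The discs $B(y_k,r)$ lie in $\Omega_1$ and have bounded overlap.

\emph{Step 1: the denominators.} By the mean value property and \eqref{qc},
\[
\sum_k|f_{a,\zeta'}'(y_k)|^2\le Cr^{-2}\qquad\text{for all }|\zeta'|<\eps_0 .
\]
The function $\ell_k(\zeta')=\log f'_{a,\zeta'}(y_k)$ vanishes at $0$. Let $\langle\cdot\rangle$ denote the average over the circle of radius $\eps_0/2$ in the complex line through $\zeta$. Since $\langle\re\ell_k\rangle=0$, the Schwarz integral formula gives
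\[
|\ell_k(\zeta)|\le C\eps\langle|\re\ell_k|\rangle=2C\eps\langle(\re\ell_k)_+\rangle\le\langle(\re\ell_k)_+\rangle .
\]
By Jensen's inequality $|f'(y_k)|^{-2}\le1+\langle|e^{\ell_k}|^2\rangle$. Hence
\begin{equation}\label{denominator}
\sum_k|f'(y_k)|^{-2}\le Cr^{-2}.
\end{equation}

\emph{Step 2: factorization.} Write $V=V_1+V_2$, where $V_1$ is obtained by differentiating $f^{\beta_{a,t}}$ with $t$ frozen, and $V_2$ comes from $\partial_{a_l}t_a$. The matrix $V_2$ has rank at most $N$. By Lemma \ref{deform} and \eqref{denominator} its norm is at most $Cr^{-4}$.

Put $\tau_l^2=r^{-2}\int_{B(x_l,r)}|\partial f|^2$, so that $\sum\tau_l^2\le Cr^{-2}$. For $v\in\C^n$ let $g_v=\sum_lv_l\tau_l^{-1}\partial_{a_l}f^{\beta_{a,t}}$, with $t$ frozen. Then
\[
V_1=\operatorname{diag}\big(\bar e_k/f'(y_k)\big)\,W\operatorname{diag}(\tau_l),\qquad (Wv)_k=g_v(y_k)/r .
\]
The function $g_v$ is holomorphic on $\Omega_1$, vanishes at infinity, and solves
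\[
\bar\partial g_v-\beta_{a,t}\,\partial g_v=\sum_lv_l\tau_l^{-1}(\partial_{a_l}\beta_{a,t})\,\partial f .
\]
Here $|\partial_{a_l}\beta_{a,t}|\le C\eps\mathbf 1_{B(x_l,r)}$ and $\|\partial g_v\|_2=\|\bar\partial g_v\|_2$. It follows that
\begin{equation}\label{energy}
\|\nabla g_v\|_2\le C\eps r|v|,
\end{equation}
where $|v|$ is the Euclidean norm.

\emph{Step 3: the singular values of $W$.} Let $L\ge1$ and tile the plane by squares $P$ of side $Lr$. At most $C(1+(Lr)^{-2})$ of them contain a point $y_k$. Let $g_P$ be the average of $g_v$ over the concentric square $3P$. The mean value property, Poincar\'e's inequality and \eqref{energy} give
\[
\sum_P\sum_{y_k\in P}\frac{|g_v(y_k)-g_P|^2}{r^2}\le\frac C{r^4}\sum_P\int_{3P}|g_v-g_P|^2\le\frac{CL^2}{r^2}\|\nabla g_v\|_2^2\le CL^2\eps^2|v|^2 .
\]
So $W$ is within $CL\eps$ in norm of a matrix of rank at most $C(1+(Lr)^{-2})$. The same computation on the unit disc, using $\int g_v\,d\sigma=0$, gives $\|W\|\le C\eps/r$. Taking for $L$ a large multiple of $1/(r\sqrt j)$, we obtain
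\[
\mathsf s_j(W)\le\frac{C\eps}{r\sqrt j}\quad(1\le j\le n),\qquad\text{and so}\qquad\sum_j\mathsf s_j(W)\le C\eps r^{-2}.
\]

\emph{Step 4: conclusion.} Both diagonal factors of $V_1$ have Hilbert--Schmidt norm at most $C/r$. H\"older's inequality for Schatten classes, with exponents $2,1,2$, gives
\[
\sum_j\mathsf s_j(V_1)^{1/2}\le\big(Cr^{-1}\cdot\eps r^{-2}\cdot r^{-1}\big)^{1/2}\le C\sqrt\eps\,r^{-2}.
\]
The same bound holds for $V_1^\sharp$, since $\mathsf s_{2j-1}(B+B')\le\mathsf s_j(B)+\mathsf s_j(B')$. Moreover $\mathsf s_{j+2N}(V^\sharp)\le\mathsf s_j(V_1^\sharp)$ and $\|V^\sharp\|\le Cr^{-4}$. The claim follows from $|\det(1+V^\sharp)|\le\prod_j(1+\mathsf s_j(V^\sharp))$ and $\ln(1+x)\le\sqrt x$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{conclusion}

Let $p'$ be the exponent conjugate to $p$. Every consistent $a$ lies in $[-1,9]^n$. For any random variable $g$, H\"older's inequality in $a$ therefore gives
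\begin{equation}\label{entropy}
\int\big\|\rho(a-A(\cN))\,g\big\|_{p'}\,da\le10^{n/p}\Big(\E\Big[|g|^{p'}\int\rho^{p'}\Big]\Big)^{1/p'}=5^{n/p}\|g\|_{p'} .
\end{equation}
Fix $q_0\in(1,q)$, with $q$ from Lemma \ref{moment}. By Proposition \ref{porous} there is $c_1>0$ such that, for $\bz$ near $\bz^0$,
\begin{equation}\label{bad}
\big\|T_\bz\mathbf 1\{v_{32}(\cN_\bz)<3\delta\}\big\|_{q_0}\le Ce^{-2c_1/r^2}.
\end{equation}
First choose $p$ so large that $p'\le q_0$ and $(\ln5)/p\le c_1/2$. Then choose $\eps$ small, independently of $r$. By \eqref{entropy} and Propositions \ref{density} and \ref{jacobian} we can arrange that on $\Delta_\eps$
\begin{equation}\label{cost}
\int_\fA\E\big|\Pi_a(\zeta,\tz;\cN)\,R_a(\zeta,\tz)\,g\big|\,da\le Ce^{c_1/r^2}\|g\|_{q_0}.
\end{equation}
Hence
\[
\pi_r(\zeta,\tz)(\cdot)=\int_\fA\E\big[\Pi_a(\zeta,\tz;\cN)\,R_a(\zeta,\tz)\,T\,\mathbf 1\{\Lambda\in\cdot\}\big]\,da
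\]
is a holomorphic map from $\Delta_\eps$ to the complex measures, of norm at most $Ce^{c_1/r^2}$.

Let $\bz=\bz^0+\zeta$ with $|\zeta|<\eps$. By \eqref{transfer} and \eqref{consistent},
\[
\pi_r(\zeta,\bar\zeta)(\cdot)=\E\Big[T_\bz\mathbf 1\{\Lambda_\bz\in\cdot\}\int_\fA\Pi_a\big(\zeta,\bar\zeta;f_{a,\zeta}^{-1}(\cN_\bz)\big)\,da\Big].
\]
Off the event $\mathcal B=\{v_{31}(\cN_\bz)<2\delta\}$ the inner integral equals one, by Proposition \ref{degree}. On $\mathcal B$ we have $v_{32}(\cN_\bz)<3\delta$, and Lemma \ref{stable} gives $v_{32}(f_{a,\zeta}^{-1}(\cN_\bz))<3\delta$ for every $a$. Using \eqref{nu2} and \eqref{transfer}, and then \eqref{bad} and \eqref{cost}, we get
\begin{equation}\label{error}
\big\|\pi_r(\zeta,\bar\zeta)-Z(\bz)^{-1}\nu_\bz\big\|\le\E[T_\bz\mathbf 1_{\mathcal B}]+\int_\fA\E\big[|\Pi_aR_a|\,T\,\mathbf 1\{v_{32}(\cN)<3\delta\}\big]da\le Ce^{-c_1/r^2}.
\end{equation}

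Take $r_j=j^{-1/2}$ for large integers $j$, and let $g_j=\pi_{r_{j+1}}-\pi_{r_j}$. Use linear coordinates on $\C^{2N}$ in which $\{\tz=\bar\zeta\}$ is $\R^{2N}$. On a fixed ball around $0$ we have $\|g_j\|\le Ce^{c_1j}$, and at its real points $\|g_j\|\le Ce^{-c_1j}$. For a point $x+iy$ near $0$, apply the two constants theorem on a half-disc of fixed radius in the complex line $\lambda\mapsto x+\lambda y/|y|$. If $|y|$ is small, the diameter has harmonic measure at least $2/3$ as seen from $i|y|$. Thus $\|g_j\|\le Ce^{-c_1j/3}$ on a complex neighbourhood of $0$ which does not depend on $j$.

The maps $\pi_{r_j}$ therefore converge there to a holomorphic limit. By \eqref{error} the limit extends $Z(\bz)^{-1}\nu_\bz$. Since $Z$ is real analytic, the theorem follows.\qed

\subsection{Proof of Corollary \ref{cor}}

For (1), take $\alpha_1=\dots=\alpha_N=0$ and $\alpha_\infty=2Q$. Then $s=0$, $Z=1$ and $\phi_\bz=h$.

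For (2), we use the following result of \cite{AruHS} and \cite[Section 2]{AHS}. The joint law of $\mathbf w$ and the embedded field is a constant multiple of $\LF_\bz(d\phi)\,d\mathbf w$, where $\bz=(0,1,\mathbf w)$ and all weights, including $\alpha_\infty$, equal $\gamma$. These weights satisfy \eqref{bounds}.

Cover the configuration space by countably many balls on which $\nu_\bz$ is an absolutely convergent power series in the real coordinates of $\mathbf w$. Let $\nu^*$ be a finite measure dominating all the coefficients, and replace the coefficients by their densities. For $\nu^*$-almost every $\Lambda$ the resulting scalar series converge. At rational points they are nonnegative and agree on overlaps. They therefore define a real analytic function $p(\cdot,\Lambda)\ge0$ with $\nu_\bz=p(\mathbf w,\cdot)\nu^*$. Discard the $\Lambda$ for which it vanishes identically. The configuration space is connected, so the remaining functions are positive almost everywhere. Now use \eqref{nu}.\qed

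\section{Proof of smoothness}

We now prove Theorem \ref{smooth}, keeping the notation of Section \ref{proof}. Assume $|F|\le1$, and let $\Gamma(\zeta)$ be the correlation function at $\bz=\bz^0+\zeta$ divided by $Z(\bz)$. This time we work in the small neighbourhood $|\zeta|<\eps=r^B$, where $B\geq4$ is a large constant.

\subsection{Approximation}

Define
\[
\Gamma_r(\zeta)=\int_\fA da\int_\R e^{sc}\,\E\Big[\Pi_a\big(\zeta,\bar\zeta;f_{a,\zeta}^{-1}(\cN_\bz)\big)F(e^{\xi c}\bD_\bz)\exp\big(-\mu e^{\gamma c}M_{\phi_\bz}(\C)\big)\Big]dc .
\]
The $c$-integral of the factors other than $\Pi_a$ is at most $CM_{\phi_\bz}(\C)^{-s/\gamma}$. The substitution $c\mapsto c-Y$ replaces $\phi_\bz$ by $\phi_\bz-Y$ and $\PP$ by $\widetilde\PP$. Also $M_{\phi_\bz-Y}(\C)\ge M_\psi(B(0,1/3))$, and the last quantity is a function of $\psi$. Put $M_0=M_\phi(B(0,1/3))$. The proof of \eqref{error} then applies with $M_{\phi_\bz}(\C)^{-s/\gamma}$ and $M_0^{-s/\gamma}$ in place of $T_\bz$ and $T$, and gives
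\begin{equation}\label{error2}
|\Gamma(\zeta)-\Gamma_r(\zeta)|\le Ce^{-c/r^2}.
\end{equation}

\subsection{Derivatives}

\begin{proposition}\label{derivative}
For $|\zeta|<r^B/2$, the derivatives of $\Gamma_r$ of order $j$ are bounded by $C_jr^{-Bj-C}$.
\end{proposition}

\begin{proof}
Fix $a\in\fA$ and the zero mode $c$, and put $\lambda=\mu e^{\gamma c}$.

\emph{Step 1: splitting the covariance.} For large $B$ the series in \eqref{neumann} converges in $C^{2,1/2}$, so $\|f-\id\|_{C^3}\le C|\zeta|r^{-C}$. Thus $k(x,y)$ is defined for all $x\ne y$ in $\C$. It is holomorphic in $\zeta$ and bounded by $C|\zeta|r^{-C}$. The proof of Lemma \ref{girsanov} shows that $\phi_\bz\circ f-Y$ has covariance $G-\re k$ on the whole plane. With $\chi_l(x)=1-\chi((x-x_l)/r)$, write
\[
\re k=L_\zeta+K_\zeta,\qquad L_\zeta(x,y)=\sum_{l\text{ open}}\chi_l(x)\chi_l(y)\re k(x,y).
\]
The kernel $L_\zeta$ vanishes as soon as one variable lies in $\Omega_4$.

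The kernel $K_\zeta$ is smooth. Indeed, on its support either $|x-y|\ge r/2$, or both points are at distance at least $r/2$ from the support of the Beltrami coefficient. Using holomorphy for $|x|>3/4$ as in Proposition \ref{density}, we find that $K_\zeta$ and its holomorphic extension have norm at most $C\eps r^{-C}$ in $H\otimes H$. Composition with $f$ changes Dirichlet energies by a factor $1+O(\eps)$. Hence, for large $B$, the kernel $G-L_\zeta=(G-\re k)+K_\zeta$ is a covariance whose Cameron--Martin norm is within a factor $2$ of $\|\cdot\|_H$.

\emph{Step 2: two parameters.} Let $\hat m_\zeta=\re\mathsf Ek_0$. Under $\PP_{\zeta,\zeta'}$, let $X$ be Gaussian with mean $\hat m_{\zeta'}$ and covariance $G-L_\zeta-K_{\zeta'}$. Denoting smooth mollification by a subscript $\eta$, define
\[
\cM(d^2x)=\lim_{\eta\to0}\exp\Big(\omega_\zeta(x)+\gamma m_{\bz^0}(x)+\gamma X_\eta(x)-\tfrac{\gamma^2}2(G-L_\zeta)_\eta(x,x)\Big)|x|_+^{\gamma^2}\,d^2x,
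\]
where
\[
\omega_\zeta(x)=\ln\det Df(x)-\gamma\sum_i\alpha_i\re k(x,z_i^0)-\gamma\hat m_\zeta(x)+\tfrac{\gamma^2}2K_\zeta(x,x).
\]
The covariance of $X$ is $G$ plus a bounded kernel. For such fields the subcritical chaos exists and does not depend on the regularization \cite{Sha}, so it commutes with the change of variables $f$. By the choice of $\omega_\zeta$, the pair $((m_{\bz^0}+X)|_{\Omega_4},\cM(\C))$ under $\PP_{\zeta,\zeta}$ has the law of $(\psi,M_{\phi_\bz-Y}(\C))$ under $\widetilde\PP$. Consequently
\[
\Gamma_r(\zeta)=\int_\fA da\int_\R e^{sc}\,\Gamma_{a,c}(\zeta,\zeta)\,dc,\qquad \Gamma_{a,c}(\zeta,\zeta')=\E_{\zeta,\zeta'}\big[\Phi\,e^{-\lambda\cM(\C)}\big].
\]
Here $\Phi=\Pi_a(\zeta',\bar\zeta';\cN)F(e^{\xi c}\bD_{\bz^0})$, regarded as a function of the field on $\Omega_4$ and evaluated at $m_{\bz^0}+X$. For large $B$ both $\omega_\zeta$ and $L_\zeta$ have holomorphic extensions to $\Delta_\eps$ bounded by $1$. Their derivatives of order $j$ are therefore at most $C_jr^{-Bj}$ for $|\zeta|<\eps/2$.

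\emph{Step 3: derivatives in $\zeta$.} For the moment keep $\eta>0$, restrict $\cM$ to a compact set avoiding the marked points, and let $\Phi$ be a smooth cylinder function of $X|_{\Omega_4}$. For a bounded kernel $P$ on $\C^v$ depending smoothly on $\zeta$, put
\[
I(P)=\lambda^ve^{-\lambda\cM(\C)}\int P\,d\cM^{\otimes v}.
\]
Let a dot denote a real derivative in $\zeta$. Gaussian integration by parts shows that the derivative of $\E_{\zeta,\zeta'}[\Phi I(P)]$ is $\E_{\zeta,\zeta'}[\Phi(I(P_0)+I(P_1)+I(P_2))]$. Writing $y_1,y_2,\dots$ for the variables of the kernels,
\begin{align*}
P_0&=\dot P+P\Big(\sum_{i\le v}\dot\omega(y_i)-\gamma^2\sum_{i<j\le v}\dot L(y_i,y_j)\Big),\\
P_1&=-P\Big(\dot\omega(y_{v+1})-\gamma^2\sum_{i\le v}\dot L(y_i,y_{v+1})\Big),\qquad P_2=-\tfrac{\gamma^2}2P\,\dot L(y_{v+1},y_{v+2}).
\end{align*}
The diagonal terms cancel against the normalization of $\cM$. No derivative falls on $\Phi$, because $\dot L$ vanishes when one variable is in $\Omega_4$. By approximation, the integrated form of this identity holds for all bounded measurable $\Phi$. Since $|I(P)|\le C_v\|P\|_\infty e^{-\lambda\cM(\C)/2}$, iteration shows that a $\zeta$-derivative of order $j$ has the form $\E_{\zeta,\zeta'}[\Phi\,I_j]$. The functional $I_j$ does not depend on $\zeta'$, and
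\[
|I_j|\le C_jr^{-Bj}e^{-\lambda\cM(\C)/2}.
\]

\emph{Step 4: derivatives in $\zeta'$.} Take $p=r^{-2}$. By Step 1 and Lemma \ref{fock}, for large $B$ the density $d\PP_{\zeta,\zeta'}/d\PP_{\zeta,0}$ extends holomorphically in $(\zeta',\bar\zeta')$ to $\Delta_\eps$, with $L^p$ norm at most $C$. By Proposition \ref{jacobian}, $|J_a|\le Cr^{-C}$ there. We apply H\"older's inequality and Cauchy's estimates, and then remove the regularization of $\cM$. Bounds on derivatives of all orders persist under pointwise limits.

Under $\PP_{\zeta,0}$ the field $m_{\bz^0}+X$ on $\Omega_4$ has the law of $\phi$, and $\cM(\C)\ge e^{-1}M_0$. Thus every derivative of $\Gamma_{a,c}$ of total order $j$ is bounded by
\[
C_jr^{-Bj-C}\big\|\rho(a-A(\cN))\,e^{-\lambda M_0/6}\big\|_{p'} .
\]
By \eqref{entropy} and $n\le p$, the integral of this norm over $a$ is at most $5\|e^{-\lambda M_0/6}\|_2$. This is bounded and decays faster than any power of $\lambda$. Since $s>0$, it is integrable against $e^{sc}dc$.
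\end{proof}

\subsection{Proof of Theorem \ref{smooth}}

Given a small $\varrho$, take $r=\varrho^{1/(2B)}$. Let $P$ be the Taylor polynomial of $\Gamma_r$ at $0$ of degree $j-1$. By \eqref{error2} and Proposition \ref{derivative},
\[
\sup_{|\zeta|\le\varrho}|\Gamma(\zeta)-P(\zeta)|\le C_j\varrho^jr^{-Bj-C}+Ce^{-c/r^2}\le C_j'\varrho^{j/2-C}.
\]
The constants are locally uniform in $\bz^0$. Campanato's criterion \cite{Cam} states that a function which is approximated within $O(\varrho^\beta)$ by polynomials of bounded degree on all small balls of radius $\varrho$ is $C^m$ for every integer $m<\beta$. Since $j$ is arbitrary, the theorem follows.\qed

\appendix

\section{Gaussian densities with complex parameters}

\begin{lemma}\label{fock}
Let $X$ be a centred Gaussian field with Cameron--Martin space $H$, and let $p\ge2$. For $m\in H_\C$ and symmetric $K\in H_\C\otimes H_\C$ with $\|K\|_{\mathrm{op}}<1/(2p)$ there is $R(m,K)\in L^p$, depending holomorphically on $(m,K)$, such that
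\[
\|R(m,K)\|_p\le\exp\big(p\|m\|_H^2+p^2\|K\|_\HS^2\big).
\]
For real $m$ and $K$, it is the density of the Gaussian law obtained by adding $m$ to the mean and $K$ to the covariance.
\end{lemma}

\begin{proof}
We use the Wiener chaos facts in \cite{Jan}. Define $R=R(m,K)$ by its chaos expansion, through
\[
\E\big[R\,e^{\langle X,g\rangle-\|g\|^2/2}\big]=\exp\big(\langle m,g\rangle+\tfrac12\langle K,g\otimes g\rangle\big),\qquad g\in H,
\]
with bilinear pairings. Each chaos component is a polynomial in $(m,K)$, and $\|R\|_2$ is the Bargmann--Fock norm of the right side. This norm is invariant under unitary maps of $H_\C$. By Takagi's factorization we may assume that $K$ is diagonal with entries $\kappa_j\ge0$. If $\|K\|_{\mathrm{op}}\le1/2$, a Gaussian integral in each coordinate gives
\[
\|R\|_2^2=\prod_j(1-\kappa_j^2)^{-1/2}\exp\Big(\frac{(\re m_j)^2}{1-\kappa_j}+\frac{(\operatorname{Im}m_j)^2}{1+\kappa_j}\Big)\le\exp\big(\|K\|_\HS^2+2\|m\|_H^2\big).
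\]
By hypercontractivity, $\|R(m,K)\|_p\le\|R(\sqrt p\,m,pK)\|_2$. This proves the bound, and local boundedness gives holomorphy. For real parameters the defining identity says that $R\,\PP$ has the Laplace transform of the stated Gaussian law.
\end{proof}

\section{Stability of porosity}\label{app_stable}

We prove Lemma \ref{stable}. Put $\eta=\|\beta\|_\infty$. Let $E$ be the set of $x$ such that $f-\id$ oscillates by more than $r$ on $\overline B(x,40r)$. By Morrey's inequality, every $x\in E$ satisfies
\[
\int_{B(x,40r)}|\nabla(f-\id)|^4\ge cr^2 .
\]
Integrating over $x$ and using \eqref{qc} gives $|E|\le C\eta^4$.

For $x\notin E$ and $|y-x|\le40r$ we have $|f(y)-f(x)-(y-x)|\le r$. Since $f$ is a homeomorphism, this implies
\[
\overline B\big(f(x),(L-1)r\big)\subset f\big(\overline B(x,Lr)\big),\qquad f\big(\overline B(x,(L-1)r)\big)\subset\overline B\big(f(x),Lr\big).
\]
So for $x\notin E$, if one of $\dist(x,\cN)$ and $\dist(f(x),f(\cN))$ exceeds $Lr$, then the other exceeds $(L-1)r$.

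By \eqref{qc}, the map $f$ changes the area of any Borel subset of the unit disc by at most $C\eta$. It moves points by at most $C\eta$, so the points which it carries across $\partial S$ form a set of area at most $C\eta$. Both inequalities follow.\qed

\end{document}
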